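# Analytic infraparticle ground states in the massless Nelson model at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dybalski and Pizzo bounded the first two momentum derivatives of the ground state of the massless Nelson model with infrared cut-off $\sigma$ by $C\sigma^{-\delta}$, for small coupling and $|P|<1/3$. They conjectured that the first derivative of the dressed ground state stays bounded as $\sigma\to0$. We prove that the dressed ground state and the energy are real analytic in $P$, uniformly in $\sigma$. The $n$-th derivatives of the undressed ground state are $O(|\log\sigma|^{n/2})$, and we compute the leading constant. In the infrared-singular model these results hold at every non-zero coupling and every $P\in\mathbb R^3$ outside a locally finite, possibly empty, union of spheres. At small coupling no such sphere meets the ball $|P|\le1/3$.

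## 1. Introduction

### 1.1 The model

Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$, number operator $N$, field energy $H_f=d\Gamma(|k|)$ and field momentum $P_f=d\Gamma(k)$. We write $a(f)=\int f(k)a(k)\,dk$, $\Phi(f)=a^*(f)+a(f)$ and $W(f)=e^{a^*(f)-a(f)}$.

Fix a radial function $0\le\chi\le1$, supported in the unit ball and equal to $1$ for $|k|\le k_0$, where $k_0>0$. For $\lambda>0$, $0\le\alpha\le\frac12$ and $\sigma\ge0$ put
$$v(k)=\lambda\frac{\chi(k)|k|^\alpha}{\sqrt{2|k|}},\qquad v_\sigma=v1_{|k|\ge\sigma},\qquad H_\sigma(P)=\tfrac12(P-P_f)^2+H_f-\Phi(v_\sigma).$$
This is the model of [DP]; conjugation by $(-1)^N$ changes the sign of the interaction. The physical, infrared-singular case is $\alpha=0$.

Let $E_\sigma(P)=\inf\operatorname{spec}H_\sigma(P)$ and $E=E_0$. The Fock space $\mathcal F_\sigma$ over $\{v_\sigma>0\}$ reduces $H_\sigma(P)$. We write $\psi_\sigma(P)$ for the normalized positive ground state, when it exists. For $|u|<1$ let $\omega_u(k)=|k|-u\cdot k$ and $f_u=v/\omega_u$. The *dressed* ground state is
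$$\phi_\sigma(P)=W\big(-f_{\nabla E_\sigma(P)}1_{|k|\ge\sigma}\big)\psi_\sigma(P).$$

### 1.2 Previous results

- **Dybalski and Pizzo** [DP, Theorem 2.1], building on Fröhlich [F1, F2] and Pizzo [Pi], treat small $\lambda$ and $|P|<1/3$. They bound $\|\partial^\beta\psi_\sigma\|$ for $|\beta|\le2$, and $|\partial^\beta E_\sigma|$ for $|\beta|=3$, by $C\sigma^{-\delta}$, where $\delta>0$ is small with the coupling. They show that $\phi_\sigma$ converges at rate $\sigma^{1/2}$, and conjecture that $\|\nabla\phi_\sigma\|$ is bounded.
- **Beaud, Dybalski and Graf** [BDG] deduce the same $\sigma^{-\delta}$ bounds for $\phi_\sigma$ and use them in scattering theory. They note that differentiability of $\lim_{\sigma\to0}\phi_\sigma$ is unsettled.
- **Abdesselam and Hasler** [AH] prove that the energy $E$ is analytic for $|P|<1$ and $\lambda$ small depending on $1-|P|$.
- **Hasler, Hinrichs and Siebert** [HHS] prove, for all $\lambda$, that a dressed ground state without cut-off exists for almost every $|P|<1$. They leave its continuity in $P$ open.

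For completely monotone cut-offs it is also known that $E$ is increasing and concave in $|P|^2$ at all couplings [DS, Po].

### 1.3 New results

Call $P_0$ *subluminal* if there is $c\in(0,\frac12]$ such that
$$E_\sigma(P-p)\ge E_\sigma(P)-(1-c)|p|\qquad\text{for all }p\in\mathbb R^3\tag{S}$$
holds for all $P$ near $P_0$ and all small $\sigma>0$. Let $\mathcal R$ be the set of subluminal points at which $E$ is differentiable.

**Theorem 1.** *For every $\lambda>0$ the set $\mathcal R$ is open.*

*(a) If $\alpha=0$, every $P\in\mathbb R^3$ is subluminal. The complement of $\mathcal R$ is a possibly empty union of spheres $\{|P|=s\}$, $s>0$, only finitely many of which meet any bounded set.*

*(b) If $\alpha>0$, every subluminal point lies in $\mathcal R$. In particular $\{|P|<1\}\subset\mathcal R$.*

*(c) For each $p_0<1$ there is $\lambda_0>0$ such that $\{|P|\le p_0\}\subset\mathcal R$ for all $\lambda\le\lambda_0$ and all $\alpha$. On this ball the constants in Theorem 2 are uniform in such $\lambda$ and $\alpha$.*

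Put $\Lambda_\sigma=1+\int_\sigma^1s^{2\alpha-1}ds$. Thus $\Lambda_\sigma\le1+\log(1/\sigma)$, and $\Lambda_\sigma$ is bounded if $\alpha>0$.

**Theorem 2.** *Let $\lambda>0$ be arbitrary, let $\mathcal K\subset\mathcal R$ be compact and let $0<\vartheta<1$. There are $C,\sigma_1>0$ such that the following holds for $P\in\mathcal K$, $0<\sigma\le\sigma_1$ and all multi-indices $\beta$.*

*(a) $E_\sigma(P)$ is a simple eigenvalue. The spectral gap above it on $\mathcal F_\sigma$ is at least $\sigma/C$, and $|E_\sigma-E|\le C\sigma$.*

*(b) The limit $\phi=\lim_{\sigma\to0}\phi_\sigma$ exists, $E$ and $\phi$ are real analytic on $\mathcal R$, and*
$$|\partial^\beta E_\sigma|+\|\partial^\beta\phi_\sigma\|\le C^{|\beta|+1}\beta!,\qquad |\partial^\beta(E_\sigma-E)|+\|\partial^\beta(\phi_\sigma-\phi)\|\le C^{|\beta|+1}\beta!\,\sigma^{1-\vartheta}.$$

*(c) $\|\partial^\beta\psi_\sigma\|\le C^{|\beta|+1}\beta!\,\Lambda_\sigma^{|\beta|/2}$.*

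*(d) If $\alpha=0$, then for every $n\ge1$ and every unit vector $\mathbf e$,*
$$\lim_{\sigma\to0}\frac{\|(\mathbf e\cdot\nabla)^n\psi_\sigma(P)\|^2}{(\log1/\sigma)^n}=(2n-1)!!\,\Theta^n,\qquad \Theta=\frac{\lambda^2}2\int_{S^2}\frac{(\hat k\cdot\nabla^2E(P)\mathbf e)^2}{(1-\hat k\cdot\nabla E(P))^4}\,d\hat k .$$

Theorem 1(c) and the case $|\beta|=1$ of Theorem 2(b) prove the conjecture of [DP]. At small coupling $\nabla^2E$ is positive definite on $|P|\le p_0$ [AH], so $\Theta>0$ there and the power of the logarithm in (c) is optimal.

For $\alpha=0$ the set $\mathcal R$ cannot be enlarged, because a uniform bound on $\nabla^2E_\sigma$ near a point makes $E$ differentiable there. I do not know whether exceptional spheres actually occur, and I make no claim about convexity of $E$ at large coupling. The absence of a Cherenkov threshold in Theorem 1(a) was predicted in the physics literature on the piezoelectric polaron [WGT].

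**Method.** Photons above a small scale $\rho$ are treated exactly. The small parameter is the oscillation of $\nabla E_\sigma$ near $P_0$, in place of $\lambda$. A multiscale Perron–Frobenius argument gives a gap of order $\rho$ (Section 5). A cluster expansion in the softer photons then gives analyticity in a fixed complex ball, with bounds that are negative powers of $\sigma$ (Section 6). Interpolation with an estimate at real momenta removes these powers (Section 7).

Positivity and the pull-through bounds go back to Fröhlich, and the comparison of successive cut-offs to Pizzo. Abdesselam and Hasler applied the forest formula to the gas of photon lines at weak coupling. Expanding time blocks around a rank-one projection follows De Roeck and Kupiainen [DK].

## 2. Ground states with cut-off

We view vectors in $\mathcal F$ as functions of a finite set $X$ of momenta, with $(a(k)\xi)(X)=\xi(X\cup\{k\})$. Inequalities between vectors are pointwise. Inequalities between operators are in the form sense.

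Let $\sigma>0$ and let $K_\sigma=H_\sigma(P)-E_\sigma(P)$, acting on $\mathcal F_\sigma$. This is a multiplication operator minus $\Phi(v_\sigma)$, which has a non-negative kernel. Since $H_f\ge\sigma N$ on $\mathcal F_\sigma$, the Dyson series of $e^{-tK_\sigma}$ in $\Phi(v_\sigma)$ converges in norm, and each term preserves positivity. Keeping only the term with $|X|$ creations gives
$$(e^{-tK_\sigma}\Omega)(X)\ge d\prod_{k\in X}v_\sigma(k)\qquad(|X|\le N_0).\tag{1}$$
Here $d>0$ depends only on upper bounds for $N_0,\lambda,|P|,t,1/t$. For $\xi,\xi'\ge0$ we also have
$$\langle\xi,e^{-2tK_\sigma}\xi'\rangle\ge\langle\xi,e^{-tK_\sigma}\Omega\rangle\langle e^{-tK_\sigma}\Omega,\xi'\rangle.\tag{2}$$
So the semigroup improves positivity on $\mathcal F_\sigma$.

The standard bound $\pm\Phi(g)\le aH_f+a^{-1}\||k|^{-1/2}g\|^2$ gives
$$H_\sigma(P)\ge\tfrac12(P-P_f)^2+\tfrac12H_f-C\lambda^2.\tag{3}$$
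It also shows that $E_\sigma\to E$ locally uniformly, and that $|E_\sigma(P)-P^2/2|\le C\lambda$ for $|P|,\lambda\le1$. Moreover $E_\sigma$ is radial, $E_\sigma(P)\le P^2/2$, and $E_\sigma(P)-P^2/2$ is concave, being an infimum of affine functions. Finally, $E_\sigma(0)\le E_\sigma(P)$ by Gross's inequality [G].

**Lemma 3.** *Suppose (S) holds at $(P,\sigma)$, with $\sigma>0$. Let $\Pi_0=1(K_\sigma\le c\sigma/2)$.*

*(a) $\Pi_0$ has finite rank, and $E_\sigma(P)$ is a simple eigenvalue of $H_\sigma(P)$. Its eigenvector $\psi_\sigma$ is a strictly positive element of $\mathcal F_\sigma$.*

*(b) $|\Pi_0\xi|\le\|\xi\|\,G$ for all $\xi$, where $G(X)=\prod_{k\in X}\frac{2v_\sigma(k)}{c|k|}$. Also $\langle\psi_\sigma,N\psi_\sigma\rangle\le C\Lambda_\sigma$ and $\|4^N\psi_\sigma\|\le e^{C\Lambda_\sigma}$, where $C$ depends only on an upper bound for $\lambda/c$.*

*Proof.* (a) The operator $H_\sigma(P)$ is a direct integral over configurations $X$ of photons in $\{v_\sigma=0\}$. The fibers are
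$$H_\sigma\Big(P-\sum_{k\in X}k\Big)\Big|_{\mathcal F_\sigma}+\sum_{k\in X}|k|\ \ge\ E_\sigma(P)+c\sum_{k\in X}|k|.$$
By continuity in the momentum, $\inf\operatorname{spec}K_\sigma=0$. The same inequality shows that every ground state lies in $\mathcal F_\sigma$.

Replace the dispersion $|k|$ by a smooth, radially non-decreasing $\tilde\omega\ge\max(|k|,3\sigma/4)$ that equals $|k|$ for $|k|\ge\sigma$. This does not change the operator on $\mathcal F_\sigma$, and the new ground state energy satisfies $\tilde E\ge E_\sigma$. The HVZ theorem for the massive model [M] states that its essential spectrum begins at
$$\inf_{n\ge1}\ \inf_{k_1,\dots,k_n}\Big[\tilde E\Big(P-\sum_i k_i\Big)+\sum_i\tilde\omega(k_i)\Big].$$
By (S) this is at least $E_\sigma(P)+3c\sigma/4$. The Perron–Frobenius theorem now gives (a).

(b) Put $Y_X=\prod_{k\in X}a(k)\,\Pi_0$. The pull-through formula [F1] reads
$$\Big(H_\sigma\Big(P-\sum_Xk\Big)+\sum_X|k|-E_\sigma(P)\Big)Y_X-Y_XK_\sigma\Pi_0=\sum_{k\in X}v_\sigma(k)Y_{X\setminus\{k\}}.$$
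The operator in brackets is at least $c\sum_X|k|$, and $K_\sigma\Pi_0$ is at most half of this. An equation $AY-YB=R$ with $A\ge a>b\ge B$ has the solution $Y=\int_0^\infty e^{-tA}Re^{tB}dt$, of norm at most $\|R\|/(a-b)$. Induction on $|X|$ gives $\|Y_X\|\le G(X)$. All claims follow, since $\|v_\sigma/|k|\|^2\le2\pi\lambda^2\Lambda_\sigma$. ∎

On an open set where (S) holds, $E_\sigma$ and $\psi_\sigma$ are real analytic by Kato's perturbation theory. There $\nabla E_\sigma=\langle\psi_\sigma,(P-P_f)\psi_\sigma\rangle$, and $|\nabla E_\sigma|\le1-c$ by (S).

**Lemma 4.** *(a) $E_\sigma(Q)\ge E_\sigma(P)-|P||Q-P|$. Hence every $P$ with $|P|<1$ is subluminal.*

*(b) Let $\alpha=0$. For every $R$ there are $c,\sigma_0>0$ such that (S) holds for $|P|\le R$ and $0<\sigma\le\sigma_0$.*

*Proof.* (a) This is well known. Let $s=|P|$, $s'=|Q|$, and let $t(s)=E_\sigma(P)-s^2/2$, a concave non-increasing function.

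- If $s'\le s$, then $t(s')\ge t(s)$.
- If $s<s'\le2s$, then $t(s')-t(s)\ge\frac{s'-s}s(t(2s)-t(s))\ge-2s(s'-s)$, by Gross's inequality.
- If $s'>2s$, then $E_\sigma(Q)-E_\sigma(P)\ge E_\sigma(0)-E_\sigma(P)\ge-s^2/2$.

In each case $E_\sigma(Q)-E_\sigma(P)\ge-s|s'-s|$.

(b) Let $P'$ minimize $Q\mapsto E_\sigma(Q)+(1-c)|Q-P|$. By the triangle inequality (S) holds at $P'$, so it suffices to show $P'=P$. Let $\psi=\psi_\sigma(P')$ and $w=\langle\psi,(P'-P_f)\psi\rangle$. Then $E_\sigma(P'+y)\le E_\sigma(P')+w\cdot y+y^2/2$. If $P'\ne P$, minimality therefore forces $|w|=1-c$.

The pull-through formula and Jensen's inequality give
$$\|a(k)\psi\|\ge v_\sigma(k)\big\langle\psi,(H_\sigma(P'-k)+|k|-E_\sigma(P'))^{-1}\psi\big\rangle\ge\frac{v_\sigma(k)}{|k|-w\cdot k+k^2/2}.$$
Integrating over angles,
$$\langle\psi,H_f\psi\rangle\ge2\pi\lambda^2\int_\sigma^{k_0}\frac{ds}{(1+s/2)^2-(1-c)^2}.$$
This tends to infinity as $c,\sigma\to0$. But $E_\sigma(P')\le E_\sigma(P)\le R^2/2$, so (3) bounds the left side independently of $c$ and $\sigma$. Hence $P'=P$ when $c$ and $\sigma$ are small. ∎

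## 3. Reduction to a local theorem

**Theorem 5.** *For $c\in(0,\frac12]$ and $\lambda_1>0$ there is $\eta=\eta(c,\lambda_1)>0$ with the following property. Let $\lambda\le\lambda_1$, $|u|\le1-c$, $0<h\le\eta$ and $\sigma_0>0$. Suppose that*
$$\text{(S) holds and }\ |\nabla E_\sigma(P)-u|\le\eta\qquad\text{for }|P-P_0|<2h,\quad 0<\sigma\le\sigma_0.\tag{H}$$
*Then the conclusions of Theorem 2 hold in a ball around $P_0$. Its radius and the constants depend only on $c,\lambda_1,h,\sigma_0,\vartheta,\chi$ and a bound for $|P_0|$.*

*Proof of Theorems 1 and 2, given Theorem 5.* Let $P_0$ be subluminal, and let
$$\partial E(P_0)=\{w:\ E(P_0+y)\le E(P_0)+w\cdot y+y^2/2\ \text{ for all }y\}.$$
By concavity of $E_\sigma-P^2/2$, every limit point of $\nabla E_\sigma(P)$ as $(P,\sigma)\to(P_0,0)$ lies in $\partial E(P_0)$. It also has norm at most $1-c$. So if $\operatorname{diam}\partial E(P_0)<\eta$, then (H) holds with $u$ one of these limit points and $h,\sigma_0$ small. This applies at every point of $\mathcal R$. Hence $\mathcal R$ is open, and Theorem 2 follows by compactness.

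*Theorem 1(a).* By Lemma 4(b), a single $c$ works on any bounded ball. Since $0\le E(P)-E(0)\le P^2/2$, we have $0\in\mathcal R$. For $P_0\ne0$, $\operatorname{diam}\partial E(P_0)$ is the jump of the radial derivative $E'(s)$ at $s=|P_0|$. We have just seen that $E$ is analytic near $P_0$ unless this jump is at least $\eta$. The function $E'(s)-s$ is monotone, so a bounded interval contains only finitely many such jumps.

*Theorem 1(c).* By concavity and $|E_\sigma-P^2/2|\le C\lambda$, we have $\nabla E_\sigma(P)\to P$ as $\lambda\to0$. The convergence is uniform in $\sigma$ and $\alpha$, and on compact subsets of the open unit ball. With Lemma 4(a), this gives (H) for all $|P_0|\le p_0$ and small $\lambda$, with $u=P_0$ and fixed $c,h,\sigma_0$.

*Theorem 1(b).* Let $\alpha>0$ and let $P$ be near a subluminal $P_0$. From $0\le\psi_\sigma\le G$ we get $\langle G,\psi_\sigma\rangle\ge1$. Now $G$ is square integrable even at $\sigma=0$. Choose $N_0$ and $a>0$, independent of $\sigma$, such that $G$ has norm at most $1/2$ on the configurations with more than $N_0$ photons or with a photon of energy below $a$. On the remaining configurations, (1) gives $G\le Ce^{-K_\sigma}\Omega$. Hence $\langle\Omega,\psi_\sigma\rangle\ge1/(2C)$. By positivity,
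$$\langle\psi_\sigma(P),\psi_\sigma(Q)\rangle\ge d'>0$$
for $P,Q$ near $P_0$ and small $\sigma$.

Fix a unit vector $\mathbf e$ and take $K_\sigma$ at $P_0$. The operator $K_\sigma+t\,\mathbf e\cdot(P_0-P_f)$ has ground state $\psi^t=\psi_\sigma(P_0+t\mathbf e)$, with energy $m(t)=E_\sigma(P_0+t\mathbf e)-E_\sigma(P_0)-t^2/2$. The eigenvalue equations and the variational principle give
$$(m(t)+m(-t))\langle\psi^t,\psi^{-t}\rangle=2\langle\psi^t,K_\sigma\psi^{-t}\rangle,\qquad\langle\psi^t,K_\sigma\psi^t\rangle\le2m(t)-m(2t).$$
By the Cauchy–Schwarz inequality,
$$d'\,|m(t)+m(-t)|\le\sum_\pm\big(2m(\pm t)-m(\pm2t)\big).$$
Let $\sigma\to0$, divide by $t$, and let $t\downarrow0$. The right side tends to zero because one-sided derivatives exist. So the two one-sided derivatives of $E$ agree in every direction, and $E$ is differentiable at $P_0$. ∎

The rest of the paper proves Theorem 5. We assume (H) and $|P-P_0|<h$.

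**Order of constants.** In Sections 4–6, $C$ depends only on $c$ and $\lambda_1$, and $\eta$ is chosen small in terms of these two numbers. The condition "$\rho$ small" may depend on $\eta$ and on all the data of Theorem 5. It includes $\rho\le\min(k_0,\sigma_0,\eta)$.

## 4. Separating the soft photons

Let $0<\sigma<\rho$ and $\Sigma=\{\sigma\le|k|<\rho\}$, so that $\mathcal F_\sigma=\mathcal F_\rho\otimes\mathcal F(\Sigma)$. On $\mathcal F(\Sigma)$ define
$$q=d\Gamma(k),\qquad A=d\Gamma(\omega_u),\qquad L=\int_\Sigma\omega_u(k)\,(a^*(k)-f_u(k))(a(k)-f_u(k))\,dk,$$
and let $b=\int_\Sigma v^2/\omega_u\le C\rho$. On $\mathcal F_\rho$ define $\Gamma=P-P_f-u$ and
$$V(p)=H_\rho(P-p)+u\cdot p-E_\rho(P)=K_\rho-p\cdot\Gamma+p^2/2.$$
For $z\in\mathbb R^3$ we have the identity
$$H_\sigma(P-z)+u\cdot z-E_\rho(P)+b=V(z+q)+L.\tag{4}$$
Hypothesis (H) gives
$$V(p)\ge u\cdot p-(1-c)|p|\quad(p\in\mathbb R^3),\qquad V(p)\ge-\eta|p|\quad(|p|\le h).\tag{5}$$

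**Poisson representation.** The ground state of $L$ is the coherent state $\Omega_u=W(f_u1_\Sigma)\Omega$. Dividing by $\Omega_u$ identifies a vector of $\mathcal F_\sigma$ with a square-integrable $\mathcal F_\rho$-valued function $F(X)$ of a Poisson configuration $X\subset\Sigma$ of intensity $f_u^2$. We have
$$\mathbb E|q|^m\le C_m\rho^m,\qquad\langle F,LF\rangle\ge c\sigma\,\mathbb E\|F-\mathbb EF\|^2.\tag{6}$$
The second bound holds because $L$ is unitarily equivalent to $A$.

In this representation $-L$ generates the birth-and-death process with birth intensity $v^2/\omega_u$ and death rate $\omega_u$. Its stationary version is a Poisson process of *lines* $\ell=(k,I)$, where $k\in\Sigma$ and $I=[t_1,t_2)$, with intensity
$$\nu(d\ell)=v(k)^2e^{-\omega_u(k)|I|}\,dk\,dt_1\,dt_2 .$$
Let $X_t$ be the set of momenta of the lines with $t\in I$, and let $q(t)$ be their sum.

For a step function $p(t)$ on $[0,T]$, let $U[p]$ be the time-ordered exponential of $-\int_0^TV(p(t))\,dt$, with earlier times on the left. For $F,F'\ge0$ we have the Feynman–Kac formula
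$$\langle F,e^{-T(V(z+q)+L)}F'\rangle=\mathbb E\langle F(X_0),U[z+q]F'(X_T)\rangle.\tag{7}$$
Indeed, the $n$-th term of the Dyson series in $\Phi(v1_\Sigma)$ on the left is the contribution of paths with $n$ jumps on the right. By the Markov property, (7) extends to real step functions $z(t)$, with a product of semigroups on the left.

**Lemma 6.** *For small $\rho$ and all $0<\sigma<\rho$,*
$$|E_\sigma(P)-E_\rho(P)+b|\le C\eta\rho,\qquad K_\sigma\ge\tfrac12\min(K_\rho,\rho)+\tfrac c8L-C\eta\rho .$$

*Proof.* The trial state $\psi_\rho\otimes\Omega_u$ in (4) gives
$$E_\sigma-E_\rho+b\le\mathbb E(\eta|q|+q^2/2)\le C\eta\rho.$$

For the lower bound, let $H_\Sigma$ be the field energy in $\Sigma$. Then $c|q|\le cH_\Sigma\le A\le2H_\Sigma$. If $|q|\le h/2$, then (5) gives
$$V(q)=\tfrac12K_\rho+\tfrac12V(2q)-\tfrac12q^2\ge\tfrac12K_\rho-2\eta|q|.$$
If $|q|>h/2$, then $A>R:=ch/2$, and for small $\rho$
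$$V(q)\ge-A+cH_\Sigma\ge-(1-\tfrac c2)A\ge\rho-(1-\tfrac c4)A.$$
Altogether,
$$V(q)\ge\tfrac12\min(K_\rho,\rho)-C\eta A-(1-\tfrac c4)A1_{A>R}.$$

Writing $a(k)=(a(k)-f_u(k))+f_u(k)$ gives $A\le2L+2b$. Since $\omega_u\le2\rho\le R/2$ on $\Sigma$, the same splitting gives
$$\|A^{1/2}1_{A>R}\xi\|\le\Big(\int_\Sigma\omega_u\|1_{A>R/2}\,a(k)\xi\|^2dk\Big)^{1/2}\le\|L^{1/2}\xi\|+\sqrt{2b/R}\,\|A^{1/2}\xi\|.$$
For small $\rho$ we have $2b/R\le\eta^2$, and so $A1_{A>R}\le(1+\eta)L+2\eta A$. For small $\eta$ we conclude that
$$V(q)+L\ge\tfrac12\min(K_\rho,\rho)+\tfrac c8L-C\eta\rho.$$
Together with (4) and the upper bound, this proves both claims. ∎

## 5. The spectral gap

Fix $\epsilon=10^{-4}c^2$. It is essential that $\epsilon$ does not depend on $\eta$.

**Proposition 7.** *For all small $\rho$, $K_\rho\ge\epsilon\rho$ on the orthogonal complement of $\psi_\rho$ in $\mathcal F_\rho$.*

*Proof.* Let $S_\rho=e^{-K_\rho/\rho}$ and $\mathcal E_\rho(\xi)=\langle\xi,(1-S_\rho)\xi\rangle$. Call $\xi$ *$\rho$-stable* if $\xi\ge0$ and $\mathcal E_\rho(\xi)\le\epsilon\|\xi\|^2$. Define
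$$D_\rho=\inf\{\langle\xi,S_\rho\xi'\rangle:\ \xi,\xi'\text{ are $\rho$-stable unit vectors}\}.$$
We show that $D_\rho$ grows as $\rho$ decreases, until it reaches a fixed size.

*Step 1: $D_\rho$ is positive.* A stable unit vector $\xi$ has $\|\Pi_0\xi\|^2\ge1/2$. By Lemma 3(b), $\langle G,\xi\rangle\ge1/2$. Choose $N_0$ with $\|G1_{N>N_0}\|\le1/4$. By (1), $S_\rho^{1/2}\Omega\ge d'G1_{N\le N_0}$ for some $d'>0$. By (2), $D_\rho\ge(d'/4)^2$. For $\rho$ in a compact subinterval of $(0,\sigma_0]$, this bound is uniform in $\rho,P,\lambda$ and $\alpha$.

*Step 2: growth in time.* Let $n=4096$, $S=S_\rho$ and $\mathcal E=\mathcal E_\rho$. We claim that unit vectors $\zeta,\zeta'\ge0$ with $\mathcal E(\zeta),\mathcal E(\zeta')\le80\epsilon/n$ satisfy
$$\langle\zeta,S^n\zeta'\rangle\ge\min(\tfrac14,512D_\rho).\tag{8}$$
If $\langle\zeta,\zeta'\rangle\ge1/2$, this follows from $0\le1-S^n\le n(1-S)$ and the Cauchy–Schwarz inequality.

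Otherwise, let $\zeta_\pm$ be the positive and negative parts of $\zeta-\zeta'$. Then $\zeta_+\le\zeta$ and $\zeta_-\le\zeta'$. Also $\|\zeta_+\|\ge\langle\zeta,\zeta-\zeta'\rangle\ge1/2$, and likewise $\|\zeta_-\|\ge1/2$. Since $\langle\zeta_+,S\zeta_-\rangle\ge0$,
$$\mathcal E(\zeta_\pm)\le\mathcal E(\zeta-\zeta')\le320\epsilon/n.$$

Let $1_+$ be the indicator of $\{\zeta>\zeta'\}$, let $1_-=1-1_+$, and put $S_\pm=1_\pm S1_\pm$. As $0\le S_\pm\le1$, for $j\le n$ we have
$$\mathcal E(S_\pm^j\zeta_\pm)\le\mathcal E(\zeta_\pm)\le\epsilon/8,\qquad\|S_\pm^j\zeta_\pm\|^2\ge\tfrac14-2n\mathcal E(\zeta_\pm)\ge\tfrac18.$$
So these vectors are stable. Insert $1_++1_-$ between the factors of $S^n$ and keep the terms with a single change of sign:
$$\langle\zeta,S^n\zeta'\rangle\ge\sum_{j=0}^{n-1}\langle S_+^j\zeta_+,S\,S_-^{n-1-j}\zeta_-\rangle\ge\frac n8D_\rho.$$
This proves (8).

*Step 3: lowering the cut-off.* Let $\sigma=\rho/(2n)$ and $T=n/\rho=1/(2\sigma)$. Take $\sigma$-stable unit vectors $\xi,\xi'$. Let $F,F'$ be the Poisson representatives of $S_\sigma^{1/4}\xi$ and $S_\sigma^{1/4}\xi'$. By (4), (7) and Lemma 6,
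$$\langle\xi,S_\sigma\xi'\rangle\ge e^{-C\eta}\,\mathbb E\langle F(X_0),U[q]F'(X_T)\rangle,\tag{9}$$
and the integrand is non-negative.

We have $\mathbb E\|F\|^2\ge1-\epsilon$. Since $xe^{-x/2}\le1-e^{-x}$, we also have $\langle F,K_\sigma F\rangle\le\epsilon\sigma$. For small $\eta$, Lemma 6 and (6) yield
$$\mathbb E\,\mathcal E_\rho(F)\le2\epsilon/n,\qquad\mathbb E\|F-\mathbb EF\|^2\le16\epsilon/c^2=0.0016.$$
Therefore, with probability at least $0.89$, both $\|F(X_0)\|\ge1/2$ and $\mathcal E_\rho(F(X_0))\le20\epsilon/n$. The same holds for $F'(X_T)$.

The expected sum of $|k|$ over the lines meeting $[0,T]$ is at most $C\rho$. Hence $\sup_{[0,T]}|q|\le C\rho$ with probability at least $0.9$. All these events hold together with probability at least $1/2$. On their intersection, the normalized vectors $\zeta=F(X_0)/\|F(X_0)\|$ and $\zeta'=F'(X_T)/\|F'(X_T)\|$ satisfy (8).

It remains to compare $U[q]$ with $U[0]=S^n$. Put
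$$m(s)=e^{s^2\int q^2dt/2}\,\langle\zeta,U[sq]\zeta'\rangle,\qquad s\in\mathbb R.$$
Since $\Gamma$ is a multiplication operator, the Dyson series in $\Phi(v_\rho)$ writes $m$ as a positive mixture of exponentials of $s$. So $m$ is log-convex, and with $R=\rho^{-1/2}$,
$$m(1)\ge m(0)^{1+1/R}\,m(-R)^{-1/R}.$$
For small $\rho$ we have $R\sup|q|\le h$. Thus (5) gives $m(-R)^{1/R}\le e^{C\eta+C\sqrt\rho}$. Also $\int q^2dt\le C\rho$. Inserting these bounds in (9), for small $\eta$ and $\rho$ we obtain
$$D_{\rho/2n}\ge\tfrac1{16}\min(\tfrac14,512D_\rho)^{1+\sqrt\rho}.\tag{10}$$

*Step 4: iteration.* Suppose (10) holds for $\rho\le\rho_0$. Start from any $\rho\in(\rho_0/2n,\rho_0]$, and put $\rho^{(j)}=\rho(2n)^{-j}$ and $x_j=-\log D_{\rho^{(j)}}$. Then
$$x_{j+1}\le\max\Big\{\log256,\ \big(1+\sqrt{\rho^{(j)}}\big)x_j-\log32\Big\}.$$
By Step 1 and $\sum_j\sqrt{\rho^{(j)}}<\infty$, the $x_j$ are uniformly bounded. Hence $\sqrt{\rho^{(j)}}\,x_j\to0$, and $x_j\le\log256$ after a uniformly bounded number of steps. Thus $D_\rho\ge1/256$ for all small $\rho$.

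Suppose $K_\rho$ had spectrum in $(0,\epsilon\rho]$. By Lemma 3 there would be a real eigenvector $\xi\perp\psi_\rho$ with $(1-S_\rho)\xi=a\xi$ and $a\le\epsilon$. Its positive and negative parts are non-zero and satisfy
$$a\|\xi_\pm\|^2=\mathcal E_\rho(\xi_\pm)+\langle\xi_+,S_\rho\xi_-\rangle.$$
So $\xi_\pm$ are stable and $D_\rho\le\epsilon<1/256$, a contradiction. ∎

## 6. Cluster expansion in the soft photons

**Proposition 8.** *There are $r,\rho_*>0$ such that the following holds for $0<\sigma<\rho_*$ on the complex ball $\mathcal D=\{P\in\mathbb C^3:|P-P_0|<r\}$. The function $E_\sigma$ extends holomorphically to $\mathcal D$, with a bound independent of $\sigma$. There is a holomorphic function $g_\sigma$ on $\mathcal D\times\mathcal D$ with $|g_\sigma|\le\Lambda_\sigma$ and*
$$g_\sigma(P,Q)=\log\langle\psi_\sigma(P),\psi_\sigma(Q)\rangle\qquad\text{for real }P,Q\in\mathcal D.$$

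*Proof.* We use Section 4 at $P=P_0$, with a fixed small $\rho=\rho_*$. Write $\psi=\psi_\rho(P_0)$, $\Pi=|\psi\rangle\langle\psi|$ and $\Lambda=\Lambda_\sigma$. Set
$$\mu=\frac1{400},\quad t_*=\frac{\log(2/\mu)}\epsilon,\quad\tau=\frac{t_*}\rho,\quad\delta=\frac1{\eta\tau},\quad r=\frac{\mu\delta}{4e^2},\quad\theta=\frac{2e^3\eta}\mu.$$
Take $\rho$ so small that Proposition 7 applies, $\delta\le ch/8$ and $\tau\delta^2\le1$.

Divide time into *blocks* $\Delta_j=[j\tau,(j+1)\tau)$. Write $\ell\sim j$ if the line $\ell$ meets $\Delta_j$. The number of blocks met by $\ell$ is $n_\ell\le2+|I_\ell|/\tau$. Let $U_j[p]$ be the ordered exponential over $\Delta_j$, and let $B_j[p]=U_j[p]-\Pi$. By Proposition 7, $\|B_j[0]\|\le\mu/2$.

*Step 1: one block.* Let $\gamma(p)=(1-c/2)|p|-u\cdot p$. This function is sublinear and at least $c|p|/2$. For real $p$ and real $y$ with $|y|\le\delta$,
$$V(p+y)\ge-\gamma(p)-\eta\delta.$$
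For $|p|\le h/2$ this follows from the second bound in (5), and for $|p|>h/2$ from the first.

For complex $y$, the operators $V(p+y)$ form a holomorphic family of m-sectorial operators, with real part $V(p+\operatorname{Re}y)-|\operatorname{Im}y|^2/2$. Now take finitely many lines and numbers $s_\ell\in[0,1]$, and let $p(t)=\sum_\ell s_\ell k_\ell1_{I_\ell}(t)$. For every complex step function $y$ with $\sup|y|\le\delta$ we obtain
$$\|U_j[p+y]\|\le e^2M_j,\qquad M_j=\exp\sum_\ell\gamma(k_\ell)|I_\ell\cap\Delta_j|.\tag{11}$$

Let $z\in\mathbb C^3$ with $|z|<r$. We claim that for $d\ge0$ distinct lines,
$$\big\|\partial_{s_{\ell_1}}\!\cdots\partial_{s_{\ell_d}}B_j[z+p]\big\|\le\mu\,d!\,M_j\exp\Big(\theta\tau\sum_{\ell\sim j}|k_\ell|\Big)\prod_{i=1}^d\theta\tau|k_{\ell_i}|1_{\ell_i\sim j}.\tag{12}$$
For $d\ge1$, apply Cauchy's estimate to (11) with radii $\delta/(2d|k_{\ell_i}|)$, and use $d^d\le e^dd!$. For $d=0$, apply it along the segment from $0$ to $z+p$. This gives
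$$\|B_j[z+p]\|\le\frac\mu2+\frac{2e^2M_j}\delta\Big(r+\sum_{\ell\sim j}|k_\ell|\Big)\le\mu M_j\Big(1+\theta\tau\sum_{\ell\sim j}|k_\ell|\Big).$$

*Step 2: polymers.* Let $\mathcal I\subset\mathbb Z$ be a finite interval and let $\mathbf z=(z_j)$ with $|z_j|<r$. Define
$$Z_{\mathcal I}(\mathbf z)=\mathbb E\Big\langle\psi,\prod_{j\in\mathcal I}U_j[z_j+q]\,\psi\Big\rangle.$$
Expand $U_j=\Pi+B_j$. Since $\Pi$ has rank one,
$$Z_{\mathcal I}=\sum_{\mathcal J}\mathbb E\prod_{J\in\mathcal J}\Big\langle\psi,\prod_{j\in J}B_j[z_j+q]\,\psi\Big\rangle,$$
where $\mathcal J$ runs over families of disjoint, non-adjacent subintervals of $\mathcal I$.

We use the forest formula [BK, AR]. For a smooth function $\mathcal G$ of variables $s_e\in[0,1]$, indexed by the edges of a finite graph, it states that
$$\mathcal G(1,\dots,1)=\sum_{\text{forests }\mathfrak F}\int_{[0,1]^{\mathfrak F}}\Big(\prod_{e\in\mathfrak F}\partial_{s_e}\Big)\mathcal G\big(s^{\mathfrak F}(x)\big)\,dx.$$
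Here $s_e^{\mathfrak F}(x)$ is the minimum of $x$ along the path in $\mathfrak F$ joining the ends of $e$, and is $0$ if there is no such path.

In the factor belonging to $J$, replace $q$ by $\sum_\ell s_{\ell J}k_\ell1_{I_\ell}$. Apply the formula to the bipartite graph of lines and intervals $J$. Each term factorizes over the trees of the forest.

Since $\sigma>0$, the lines meeting the blocks of $\mathcal I$ have finite total intensity $\nu_{\mathcal I}$, and $\mathbb E=e^{-\nu_{\mathcal I}}\sum_m\frac1{m!}\int\nu^{\otimes m}$. The isolated lines sum to $e^{\nu_{\mathcal I}}$ and cancel the prefactor. Therefore
$$Z_{\mathcal I}(\mathbf z)=\sum_{\{Y_1,\dots,Y_n\}}\ \prod_i\kappa(Y_i).\tag{13}$$
The *polymers* $Y_i$ are non-empty subsets of $\mathcal I$ at mutual distance at least $2$. The activity $\kappa(Y)$ is the sum of the contributions of all trees whose interval vertices are the maximal intervals of $Y$. It is holomorphic in $(z_j)_{j\in Y}$, real for real $\mathbf z$, translation covariant and independent of $\mathcal I$. The bounds below justify the rearrangement.

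By the Leibniz rule, each derivative $\partial_{s_{\ell J}}$ acts on one block $j\in J$. Applying (12) gives
$$|\kappa(Y)|\le\mu^{|Y|}\sum_{m\ge0}\frac1{m!}\int\bar\nu^{\otimes m}\sum_{\mathfrak T}\ \prod_{j\in Y}d_j!\prod_{(\ell,j)\in\mathfrak T}\theta\tau|k_\ell|1_{\ell\sim j},\tag{14}$$
where $\bar\nu(d\ell)=e^{\gamma(k)|I|+\theta\tau|k|n_\ell}\nu(d\ell)$. Here $\mathfrak T$ runs over trees on $Y$ and the $m$ lines. These trees contain all nearest-neighbour edges of $Y$, and their other edges join a line to a block. The number of lines attached to $j$ is $d_j$.

*Step 3: summing the trees.* Let $\bar Y$ be the smallest integer interval containing $Y$, and put
$$w(Y)=(1+|\bar Y|/\Lambda)\sup_{\mathbf z}|\kappa(Y)|.$$
We claim that
$$\sum_{Y\ni0}w(Y)e^{|Y|}\le\tfrac13.\tag{15}$$
For a contributing tree, $|\bar Y|\le|Y|+\sum_\ell n_\ell$. Hence $1+|\bar Y|/\Lambda\le e^{|Y|}\prod_\ell(1+n_\ell/\Lambda)$. By (14), the left side of (15) is at most a sum over trees rooted at block $0$, with the following weights:

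- each block carries $e^2\mu\,d_j!$;
- each line carries $(1+n_\ell/\Lambda)\bar\nu(d\ell)$;
- each edge between a line and a block carries $\theta\tau|k_\ell|1_{\ell\sim j}$;
- the $m$ lines that are children of a given block carry the symmetry factor $1/m!$.

Drop the requirement that different vertices be different blocks. We show by induction on depth that the subtrees rooted at a given block sum to at most $1/3$.

By the induction hypothesis, the descendants of a line contribute at most $(1+\theta\tau|k|)^{n_\ell}\le e^{\theta\tau|k|n_\ell}$. Recall that $\omega_u-\gamma=c|k|/2$ and $\tau|k|\le t_*$. The intervals of length $l$ that meet a given block have starting points in a set of measure $\tau+l$. So, for $\theta\le c/8$, one line attached to a given block contributes, with its descendants, at most
$$e^{4\theta t_*}\theta\tau\int_\Sigma v^2|k|\int_0^\infty(\tau+l)\Big(3+\frac l{\tau\Lambda}\Big)e^{-c|k|l/4}\,dl\,dk\le C\theta\tau\int_\sigma^\rho s^{2\alpha}\Big(1+\frac1{s\tau\Lambda}\Big)ds\le C\theta.$$
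Choose $\eta$ so that $C\theta\le1/2$. A block has at most two children that are blocks. If it has $m$ children that are lines, then $d_j\le m+1$. The subtrees rooted at a block therefore sum to at most
$$4e^2\mu\sum_{m\ge0}(m+1)2^{-m}=16e^2\mu<\tfrac13.$$
This proves (15).

*Step 4: the logarithm.* Call $Y,Y'$ incompatible if their distance is at most $1$. By (15), the sum of $w(Y')e^{|Y'|}$ over all $Y'$ incompatible with $Y$ is at most $|Y|$. This is the Kotecký–Preiss condition [KP]. By [FV, Theorem 5.4] it implies
$$Z_{\mathcal I}=\exp\sum_{n\ge1}\frac1{n!}\sum_{Y_1,\dots,Y_n\subset\mathcal I}\varphi^T(Y_1,\dots,Y_n)\prod_i\kappa(Y_i)$$
and
$$\sum_{n\ge1}\frac1{(n-1)!}\sum_{Y_2,\dots,Y_n}|\varphi^T(Y_1,\dots,Y_n)|\prod_{i\ge2}w(Y_i)\le e^{|Y_1|}.$$
The Ursell coefficient $\varphi^T$ vanishes unless the incompatibility graph is connected.

Group the terms by the smallest interval $J$ containing $\bigcup_iY_i$. For connected families $|J|\le\sum_i|\bar Y_i|$. We obtain translation-covariant holomorphic functions $\varphi_J$ of $(z_j)_{j\in J}$ with
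$$\log Z_{\mathcal I}=\sum_{J\subset\mathcal I}\varphi_J,\qquad\sum_{J:\,\min J=0}\Big(1+\frac{|J|}\Lambda\Big)\sup|\varphi_J|\le\frac13.\tag{16}$$

*Step 5: identification.* Take $\mathcal I=\{-m,\dots,m-1\}$, with $z_j=z$ for $j<0$ and $z_j=z'$ for $j\ge0$. Denote the resulting functions by $Z_m(z,z')$ and $\varphi_J(z,z')$. For real $z,z'$, (7) gives
$$Z_m(z,z')=\big\langle\Psi,e^{-m\tau(V(z+q)+L)}e^{-m\tau(V(z'+q)+L)}\Psi\big\rangle,\qquad\Psi=\psi\otimes\Omega_u.$$
The vector $\Psi$ has positive overlap with both ground states. By (4), as $m\to\infty$,
$$-\frac{\log Z_m(z,z)}{2m\tau}\to E_\sigma(P_0-z)+u\cdot z-E_\rho(P_0)+b,$$
$$\frac{Z_m(z,z')}{\sqrt{Z_m(z,z)Z_m(z',z')}}\to\langle\psi_\sigma(P_0-z),\psi_\sigma(P_0-z')\rangle.$$
By (16), the first limit is $-\tau^{-1}\sum_{\min J=0}\varphi_J(z,z)$, which is holomorphic and uniformly bounded. In the logarithm of the second expression, the intervals contained in one half of $\mathcal I$ cancel. What remains converges to
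$$g_\sigma(P_0-z,P_0-z'):=\sum_{J\supset\{-1,0\}}\Big[\varphi_J(z,z')-\tfrac12\varphi_J(z,z)-\tfrac12\varphi_J(z',z')\Big].$$
Fewer than $|J|$ translates of $J$ contain $\{-1,0\}$. So (16) shows that this series converges uniformly and is bounded by $\Lambda$. ∎

## 7. Proof of Theorem 5

Constants may now depend on all the data of Theorem 5. Part (a) of Theorem 2 follows from Lemma 3, Proposition 7 and Lemma 6.

We use the following form of the two-constants theorem.

**Interpolation.** *Let $F$ be a Hilbert-space-valued holomorphic function on $\{z\in\mathbb C^3:|z|<a\}$. Suppose $\|F\|\le M$ everywhere and $\|F\|\le m\le M$ at real points. Then for each $s\in(0,1)$ we have $\|F\|\le m^{1-s}M^s$ on a ball whose radius depends only on $a$ and $s$.*

To see this at $z=x+iy$, apply the maximum principle to the subharmonic function $\log\|F(x+\zeta y/|y|)\|$ on the half-disc $|\zeta|<a/2$, $\operatorname{Im}\zeta>0$. The harmonic measure of the arc, seen from $i|y|$, tends to zero with $|y|$.

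### 7.1 The undressed ground state

The function $g_\sigma$ is symmetric and vanishes on the diagonal, so its gradient vanishes there too. For real $P$ with $|P-P_0|\le r/2$ and complex $z,z'$ with $|z|,|z'|\le r/4$, Proposition 8 therefore gives
$$|g_\sigma(P+z,P+z')|\le C\Lambda_\sigma(|z|+|z'|)^2.\tag{17}$$
Also
$$\|\partial^\beta\psi_\sigma(P)\|^2=\partial_z^\beta\partial_{z'}^\beta\,e^{g_\sigma(P+z,P+z')}\Big|_{z=z'=0}.\tag{18}$$
Cauchy's estimate on the polydisc of radius $r\Lambda_\sigma^{-1/2}/8$ proves Theorem 2(c).

### 7.2 A crude bound at complex momenta

Cauchy's estimate in (18) with radius $r/8$ gives
$$\|\partial^\beta\psi_\sigma(P_0)\|\le\beta!\,(8/r)^{|\beta|}e^{\Lambda_\sigma/2}.$$
So $\psi_\sigma$ extends holomorphically to a complex ball independent of $\sigma$, with norm at most $\sigma^{-C}$.

By Lemma 3(b), its $n$-photon component has norm at most $4^{-n}\sigma^{-C}$ at real points. By interpolation, $\|\psi_\sigma^{(n)}\|\le2^{-n}\sigma^{-C}$ on a smaller fixed ball.

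By Proposition 8, after shrinking the ball we have $|\nabla E_\sigma|\le1-c/2$ on it. Thus $f=f_{\nabla E_\sigma}1_{|k|\ge\sigma}$ is holomorphic in $P$, with $\|f\|^2\le C\Lambda_\sigma$. For complex $f$, define $W(-f)$ on an $n$-photon vector $\xi$ by its power series. Using $(n+m)!/n!\le2^{n+m}m!$,
$$\|W(-f)\xi\|\le\sum_{m\ge0}\frac{(2\|f\|)^m}{m!}\sqrt{\frac{(n+m)!}{n!}}\,\|\xi\|\le2^{(n+1)/2}e^{8\|f\|^2}\|\xi\|.$$
Summing over $n$, we find that $\phi_\sigma$ is holomorphic on a complex ball independent of $\sigma$, and there
$$\|\phi_\sigma\|\le\sigma^{-C}.\tag{19}$$

### 7.3 Convergence at real momenta

Let $P$ be real with $|P-P_0|\le r/2$, and let $\rho/2\le\sigma<\rho<\rho_*$. Write $u_\rho=\nabla E_\rho(P)$, $u_\sigma=\nabla E_\sigma(P)$ and $\Lambda=\Lambda_\sigma$.

We use the identity (4) and the Poisson representation with $u$ replaced by $u_\rho$. This changes $b$ by at most $C(c,\lambda_1)\eta\rho$. So, for small $\eta$, Lemma 6 and Proposition 7 show that
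$$V(q)+L\ge\epsilon\sigma/2\quad\text{on the orthogonal complement of }\psi_\sigma.\tag{20}$$

Differentiating the eigenvalue equation gives $K_\rho\nabla\psi_\rho=-\Gamma\psi_\rho$. For the trial function $F=\psi_\rho-q\cdot\nabla\psi_\rho$, the terms $q\cdot\Gamma\psi_\rho$ cancel:
$$(V(q)+L)F=(q\cdot\Gamma)(q\cdot\nabla\psi_\rho)+\tfrac12q^2F-(Lq)\cdot\nabla\psi_\rho .$$
By Section 7.1 and (3), both $\|\partial_j\psi_\rho\|$ and $\|\Gamma_i\partial_j\psi_\rho\|$ are at most $C\Lambda^{1/2}$. Moreover, $Lq$ is the centered Poisson sum of $\omega_{u_\rho}(k)k$, so
$$\mathbb E|Lq|^2=\int_\Sigma k^2v^2\le C\rho^4.$$
Together with (6), this gives $\|(V(q)+L)F\|\le C\rho^2\Lambda^{1/2}$.

By (20), $F$ is within $C\rho\Lambda^{1/2}$ of a multiple of $\psi_\sigma$. It is also within $C\rho\Lambda^{1/2}$ of $\Psi=\psi_\rho\otimes\Omega_{u_\rho}$. Since $\psi_\sigma$ and $\Psi$ are positive unit vectors,
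$$\|\psi_\sigma-\Psi\|\le C\rho\Lambda^{1/2}.$$
The vectors $P_f\psi_\sigma$ and $P_f\Psi$ are uniformly bounded, and $\langle\Psi,(P-P_f)\Psi\rangle=u_\rho-\mathbb Eq$. Hence $|u_\sigma-u_\rho|\le C\rho\Lambda^{1/2}$. The function $j=(f_{u_\sigma}-f_{u_\rho})1_{|k|\ge\sigma}$ therefore has norm at most $C\rho\Lambda$.

Weyl operators with real arguments commute, and $\phi_\rho=W(-f_{u_\rho}1_{|k|\ge\sigma})\Psi$. Using Lemma 3(b),
$$\|\phi_\sigma-\phi_\rho\|=\|W(-j)\psi_\sigma-\Psi\|\le2\|j\|\,\|(N+1)^{1/2}\psi_\sigma\|+\|\psi_\sigma-\Psi\|\le C\rho\Lambda^{3/2}.\tag{21}$$

### 7.4 Uniform analyticity

Interpolate between (19) and (21), with $s$ small in terms of $\vartheta$. Do the same for the energies, using Proposition 8 and the bound $|E_\sigma-E_\rho|\le C\rho$ at real points. On a complex ball independent of the cut-offs this gives
$$|E_\sigma-E_\rho|+\|\phi_\sigma-\phi_\rho\|\le C\rho^{1-\vartheta}\qquad(\rho/2\le\sigma\le\rho).$$
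Summing over dyadic scales, $E_\sigma$ and $\phi_\sigma$ converge uniformly on this ball at rate $\sigma^{1-\vartheta}$, and they are uniformly bounded there. The limits are holomorphic. Cauchy's estimates prove Theorem 2(b).

### 7.5 The leading constant

Let $\alpha=0$. Put $P_s=P+s\Lambda_\sigma^{-1/2}\mathbf e$ and $O_\sigma(s,s')=e^{g_\sigma(P_s,P_{s'})}$. By (17), these functions are bounded on compact subsets of $\mathbb C^2$ as $\sigma\to0$. For real $s,s'$,
$$O_\sigma(s,s')=\langle\phi_\sigma(P_s),W(j_\sigma)\phi_\sigma(P_{s'})\rangle,\qquad j_\sigma=\big(f_{\nabla E_\sigma(P_{s'})}-f_{\nabla E_\sigma(P_s)}\big)1_{|k|\ge\sigma}.$$

By Theorem 2(b), both dressed vectors tend to $\phi(P)$ in norm, and
$$\Lambda_\sigma^{1/2}\big(\nabla E_\sigma(P_{s'})-\nabla E_\sigma(P_s)\big)\to(s'-s)\nabla^2E(P)\mathbf e.$$
Integrating in polar coordinates gives $\|j_\sigma\|^2\to\Theta(s-s')^2$. Also $j_\sigma\to0$ in $L^2(|k|\ge a)$ for each $a>0$, so $j_\sigma\to0$ weakly.

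Test the formula $W(j)=e^{-\|j\|^2/2}e^{a^*(j)}e^{-a(j)}$ on finite-particle vectors. It shows that $W(j_\sigma)$ converges weakly to the scalar $e^{-\Theta(s-s')^2/2}$. Thus
$$O_\sigma(s,s')\to e^{-\Theta(s-s')^2/2}$$
on $\mathbb R^2$. By Montel's theorem and the identity theorem, the convergence is locally uniform on $\mathbb C^2$. Applying $\partial_s^n\partial_{s'}^n$ at the origin gives
$$\Lambda_\sigma^{-n}\|(\mathbf e\cdot\nabla)^n\psi_\sigma(P)\|^2\to(2n-1)!!\,\Theta^n.$$
This proves Theorem 2(d) and completes the proof of Theorem 5. ∎

## 8. Two consequences

**The limit is a ground state.** Let $P\in\mathcal R$ and $f=f_{\nabla E_\sigma(P)}1_{|k|\ge\sigma}$. Then
$$W(-f)H_\sigma(P)W(f)=\tfrac12\Big(P-P_f-\Phi(kf)-\int kf^2\Big)^2+H_f+\Phi(|k|f-v_\sigma)+\int(|k|f^2-2vf).$$
As $\sigma\to0$, the arguments of $\Phi$ converge in the norm $\|(1+|k|^{-1/2})\,\cdot\,\|_2$, and the integrals converge. These forms are uniformly coercive on $D(H_f^{1/2})\cap D(P_f)$ and converge in norm there. So the operators converge in the norm-resolvent sense, and $\phi(P)$ is a ground state of the limit, which is the infrared-renormalized Hamiltonian of [HHS]. For the present model, this gives an analytic choice of the ground states whose continuity was left open there.

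**The infrared-regular case.** Let $\alpha>0$, $P\in\mathcal K$ and $\psi=W(f_{\nabla E})\phi$. Split $f_{\nabla E}-f$ at $|k|=\sigma$. The part below $\sigma$ has norm at most $C\alpha^{-1/2}\sigma^\alpha$ and acts on modes that are empty in $\psi_\sigma$. The part above $\sigma$ is estimated as in (21), using Theorem 2(b) with $\vartheta=1/4$. Hence
$$\|\psi_\sigma-\psi\|\le C\alpha^{-1/2}\sigma^\alpha.$$
This extends [DP, Theorem 2.1(c)] to all couplings and all $|P|<1$.
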